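\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{xcolor}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ba}{\mathbf a}
\newcommand{\tM}{\widetilde M}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}

\title[]{Hamilton-Laceability and Hamilton-Connectedness of Star Transposition Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $\mathbf a=(a_1\geq\cdots\geq a_k)$ is a partition of $n$, then the \emph{star transposition graph} $G(\mathbf a)$ has as its vertices the words with exactly $a_i$ copies of each symbol $i$; two words are adjacent if one arises from the other by exchanging the first letter with a later one. Gregor, Merino, and M\"utze conjectured that when $a_1=n/2$ and $\mathbf a\neq(2,2)$, every word that begins with $1$ is joined by a Hamilton path to every word that does not. This strengthening of the middle levels theorem was known for $k=2$ and for $n\leq 8$. We prove it for all sufficiently large $n$. We also prove, unconditionally and for every $n$, the statement that they derived from their conjecture: if $2\leq a_1<n/2$ and $\mathbf a$ is not of the form $(\alpha,\alpha,1)$, then $G(\mathbf a)$ is Hamilton-connected. The proofs use two tools, namely, freezing leaves and rerouting walks along hexagons.
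\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{Gray code} lists a family of combinatorial objects so that consecutive objects differ by a small change. In other words, it is a Hamilton path in a flip graph. This article is about the demanding version of the Gray code problem in which the first and last objects are specified in advance. A graph is \dfn{Hamilton-connected} if any two distinct vertices are the ends of a Hamilton path. A bipartite graph is \dfn{Hamilton-laceable} if this holds for any two vertices on opposite sides.

Let $\ba=(a_1\geq\cdots\geq a_k)$ be a partition of $n$. Picture $n$ chairs placed on the vertices of a star, occupied by $k$ teams of sizes $a_1,\ldots,a_k$. Teammates are indistinguishable, and the person at the center may trade places with any member of another team. Listing the center first, we record a seating as a word with $a_i$ copies of each symbol $i$. The \dfn{star transposition graph} $G(\ba)$ has these words as its vertices and these trades as its edges. For example, $G(1,1,1)$ is the hexagon
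\[123,\quad 213,\quad 312,\quad 132,\quad 231,\quad 321.\]
In the language of Defant and Kravitz \cite{DK}, as extended by Milojevi\'c \cite{Mil}, $G(\ba)$ is the friends-and-strangers graph of a star and a complete graph with multiplicities.

The two extreme choices of $\ba$ have long histories. The graph $G(1,\ldots,1)$ is Hamiltonian \cite{KL,Slater}, and Tchuente \cite{Tchuente} showed that it is Hamilton-laceable for $n\geq4$. The Hamiltonicity of $G(\alpha,\alpha)$ is the middle levels theorem of M\"utze \cite{Mutze}. Motivated by a question of Shen and Williams \cite{SW} about partitions with equal parts, Gregor, Merino, and M\"utze \cite{GMM} studied arbitrary partitions in terms of the parameter
\[\Delta(\ba)=n-2a_1.\]
The words beginning with $1$ form an independent set. If $\Delta(\ba)<0$, this set contains more than half of the vertices, so there is no Hamilton cycle. If $\Delta(\ba)=0$, it contains exactly half. For this boundary case, they proposed the following.

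\begin{conjecture}[{\cite[Conjecture~6]{GMM}}]\label{conj}
Suppose $\Delta(\ba)=0$ and $\ba\neq(2,2)$. If exactly one of two vertices of $G(\ba)$ begins with $1$, then these vertices are the ends of a Hamilton path.
\end{conjecture}

They proved Conjecture~\ref{conj} for $k=2$ and verified it by computer for $n\leq 8$; we know of no other published cases. When $k=2$, a pair of vertices is determined up to symmetry by its distance. With more symbols, the path must also carry out a prescribed permutation of up to $n/2$ letters. Our first theorem establishes the conjecture for all but finitely many partitions.

\begin{theorem}\label{thm:laceable}
There is an integer $n_0$ such that Conjecture~\ref{conj} holds for every partition $\ba$ of every $n\geq n_0$.
\end{theorem}

The main application of Conjecture~\ref{conj} in \cite{GMM} is a conditional theorem about the case $\Delta(\ba)>0$ \cite[Theorem~7]{GMM}. That argument needs the conjecture for small partitions as well as large ones, so Theorem~\ref{thm:laceable} cannot be inserted into it. By arranging the induction differently, we obtain the same conclusion unconditionally. This was previously known for $a_1\leq4$.

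\begin{theorem}\label{thm:connected}
If $\Delta(\ba)>0$, $a_1\geq2$, and $\ba$ is not of the form $(\alpha,\alpha,1)$, then $G(\ba)$ is Hamilton-connected.
\end{theorem}

The hypothesis $a_1\geq2$ is necessary because $G(1,\ldots,1)$ is bipartite.

Our approach shares the idea of freezing leaves with the work of Defant, Dong, Lee, and Wei \cite{DDLW}. They prove that friends-and-strangers graphs are connected by freezing the occupants of leaves until only a small star remains, and they simplify walks by rerouting them along $4$-cycles and $6$-cycles. We freeze all but seven leaves, and we find enough freedom in the remaining star to merge all of the cycles of a certain $2$-factor. We then show that four consecutive hexagon moves reverse a chosen edge of a Hamilton path without disturbing its ends. This lets us dictate the outcomes of the rotations of P\'osa \cite{Posa}, and thus steer one end of the path to any target. Theorem~\ref{thm:connected} comes from freezing two leaves at a time.

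Several other ingredients are borrowed. The $2$-factor consists of two of the matchings of Kierstead and Trotter \cite{KT}. We use its description from \cite{Book}, and our gluing hexagon is the mirror image of the one used there. The colored version of this $2$-factor, and the idea of reaching prescribed ends along an alternating path, are from \cite{GMM}. Tracking the permutation induced by a closed walk goes back to Wilson \cite{Wilson}. Concatenating Hamilton paths in subgraphs with a frozen letter is the method of \cite{Tchuente,GMM}.

\begin{remark}
We have not computed $n_0$, and we do not settle Conjecture~\ref{conj} for $10\leq n<n_0$. As in \cite{GMM}, the partitions $(\alpha,\alpha,1)$ remain possible exceptions to Hamilton-connectedness. None of our arguments requires a computer, although we quote the small cases from \cite{GMM}.
\end{remark}

Section~\ref{sec:prelim} collects notation and known results. In Section~\ref{sec:switches}, we construct Hamilton cycles that contain prescribed paths. Section~\ref{sec:steering} turns these cycles into Hamilton paths with prescribed ends and proves Theorem~\ref{thm:laceable}. We prove Theorem~\ref{thm:connected} in Section~\ref{sec:freezing}.

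\section{Preliminaries}\label{sec:prelim}

\subsection{Types and Rotations}
We write $[t]=\{1,\ldots,t\}$. The first letter of a vertex of $G(\ba)$ is its \dfn{center}, and the other $n-1$ positions are the \dfn{leaves}. The \dfn{type} of an edge is the pair formed by the centers of its ends. Every permutation of the leaves is an automorphism of $G(\ba)$, and these automorphisms act transitively on the edges of each type.

If $\rho_1\cdots\rho_\ell$ is a Hamilton path and $\rho_\ell$ is adjacent to $\rho_i$, then $\rho_1\cdots\rho_i\rho_\ell\rho_{\ell-1}\cdots\rho_{i+1}$ is also a Hamilton path. We call it the \dfn{P\'osa rotation} at $\rho_i$.

\subsection{Known Cases}
We need the following results from \cite[Section~1.4]{GMM}.

\begin{theorem}[\cite{GMM}]\label{thm:known}
Conjecture~\ref{conj} holds if $n\leq8$ or $k=2$. If $\Delta(\ba)>0$ and $a_1\in\{2,3,4\}$, then $G(\ba)$ is Hamilton-connected.
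\end{theorem}

\subsection{Pebbles and Plane Trees}\label{subsec:pebbles}
From here through the end of Section~\ref{sec:steering}, assume $\Delta(\ba)=0$. Put $m=a_1$ and $N=2m-1$, and index the leaves by $\mathbb Z/N\mathbb Z$. We regard the copies of the symbol $1$ as vacancies and the other $m$ letters as colored \dfn{pebbles}. A pebble at the center is \dfn{in hand}. Let $\tM$ be the spanning subgraph of $G(\ba)$ whose edges pick up a pebble with an empty hand or, equivalently, put one down on a vacant leaf.

Let $M$ be the middle levels graph. Its vertices are the subsets of $\mathbb Z/N\mathbb Z$ of sizes $m-1$ and $m$, and its edges are given by inclusion. We also write these subsets as cyclic binary words, where $1$ means occupied and $0$ means vacant. Recording the occupied leaves defines a covering map $\tM\to M$. Thus, a walk in $M$ has a unique \dfn{lift} to $\tM$ once we color the pebbles at one of its vertices.

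We now recall the $2$-factor from \cite{Book}. A \dfn{Dyck word} is a binary word that is correctly bracketed when $1$ and $0$ are read as opening and closing brackets. Dyck words of length $2m-2$ encode ordered rooted trees with $m$ vertices. Every vertex of $M$ can be written uniquely as $\langle x,b,s\rangle$, meaning the cyclic word with the bit $b$ at position $s$ followed by the Dyck word $x$. We call $s$ the \dfn{root position}. For Dyck words $x,u,v$, define
\[f\langle x,1,s\rangle=\langle x,0,s\rangle,\qquad f\langle 1u0v,0,s\rangle=\langle u1v0,1,s+1\rangle.\]
The map $f$ is a bijection, and the edges $\{w,f(w)\}$ form a $2$-factor $F$ of $M$. The operation $1u0v\mapsto u1v0$, called \dfn{rerooting}, moves the root to the next corner of the tree. The cycles of $F$ correspond bijectively to the unrooted plane trees with $m$ vertices \cite{Book}. We call this plane tree the \dfn{shape} of the cycle and of each vertex on it.

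Label the root of $x$ by the pebble that is at position $s$ or in hand, and label every other tree vertex by the pebble at its opening bracket. A lift of the second rule puts the pebble in hand between $u$ and $v$, so it reroots the labeled tree without changing its labels (see also \cite{GMM}). A tree has $2m-2$ corners, and $2m-2\equiv-1\pmod N$. Hence,
\begin{equation}\label{eq:tour}
\text{taking $4(m-1)$ steps along a lift of $F$ shifts the colored cyclic word by $-1$.}
\end{equation}

\section{Hexagons and Switches}\label{sec:switches}

This section is devoted to the following proposition.

\begin{proposition}\label{prop:cycle}
If $m\geq5$, then $\tM$ has a Hamilton cycle. Moreover, suppose $m$ is sufficiently large, and let $\mathcal P$ be a family of paths in $F$, each with at most $13m$ vertices. Assume that every cycle of $F$ contains at most two of these paths and that their shapes have at most $20$ vertices of degree $1$. Then some Hamilton cycle of $\tM$ contains all lifts of all paths in $\mathcal P$.
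\end{proposition}

We begin with the hexagon move. Fix a position $s$ and Dyck words $u,v$ of total length $2m-6$. The following words are read starting at position $s$, and two of their pebbles have been named $p$ and $q$:
\begin{equation}\label{eq:slide}
\begin{aligned}
z_0&=pq0\,1u0v, & z_1&=0q0\,1u0v, & z_2&=0qp\,1u0v,\\
z_3&=00p\,1u0v, & z_4&=q0p\,1u0v, & z_5&=q00\,1u0v,\\
z_6&=q00\,1upv, & y_0&=000\,1upv, & y_1&=0q0\,1upv.
\end{aligned}
\end{equation}
For any fixed coloring of the pebbles, $z_0\cdots z_6$ and $y_0y_1$ are lifts of paths that follow $f$. If a prime denotes the exchange of $p$ and $q$, then
\begin{equation}\label{eq:after}
z_0\,z_5'\,z_4'\,z_3'\,z_2'\,z_1'\,y_1'\qquad\text{and}\qquad y_0\,z_6
\end{equation}
are also paths in $\tM$. In $M$, where the primes disappear, they cover the same nine vertices as the original two paths. The \dfn{slide} at $s$ replaces the original paths in $M$ by these new ones. It amounts to taking the symmetric difference with the hexagon $z_0z_1y_1y_0z_6z_5$. If the original paths lie on different cycles of a $2$-factor, then the slide merges those cycles.

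\begin{lemma}\label{lem:slides}
The vertices of a slide at $s$ have root positions in $\{s,s+1,s+2,s+3\}$, and distinct slides at $s$ are vertex-disjoint. Any two shapes other than the star are connected by a sequence of slides that avoids the star.
\end{lemma}

\begin{proof}
The root positions of $z_0$ and $y_0$ are $s$ and $s+2$, which gives the first claim. The first three bits and the number of $1$'s distinguish the nine words in \eqref{eq:slide}. Each of the words $u0v$ and $u1v$ determines $u$ and $v$, so the second claim follows.

The shape of $y_0$ is obtained from that of $z_0$ by moving the pendant vertex $q$ to the next corner of the rest of the tree. Every pendant vertex of every shape can be moved in this way. By repeating the operation, we can attach a pendant vertex wherever we like, so every shape is connected to the star. The star has only one neighboring shape, so deleting it leaves the other shapes connected.
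\end{proof}

Slides merge cycles in $M$, but a cycle in $M$ can have many lifts. To merge these, we use a symmetry. Let $\varphi$ be the automorphism of $\tM$ that exchanges leaves $1$ and $2$. A \dfn{switch} is a pair of disjoint paths in $\tM$ such that $\varphi$ preserves the union of their vertex sets, fixes one end of each path, and exchanges the other two ends. If the two paths lie on different cycles of a $2$-factor, then replacing them by their images under $\varphi$ merges those cycles.

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Freeze the word $(10)^{m-4}$ on positions $8,\ldots,N$. Let $W$ be the resulting subgraph of $M$, and identify its $70$ vertices with the subsets of $[7]$ of sizes $3$ and $4$.

The frozen word is correctly bracketed. Therefore, every vertex of $W$ has its root position in $[7]$, and $f$ acts on $W$ as it does when $m=4$, except that it leaves $W$ from the $3$-sets with root position $7$. Six rerootings fix a tree with three edges. It follows that $F$ meets $W$ in five paths, which run from $1x$ to $x0$ for the five Dyck words $x$ of length $6$:
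\[1246\to135,\quad 1245\to134,\quad 1236\to125,\quad 1235\to124,\quad 1234\to123.\]
Their shapes are those of the words $x(10)^{m-4}$. The first is the star. If $m\geq6$, then the second and third shapes coincide, and there are no other coincidences. If $m=5$, then the second, third, and fourth coincide. In that case, the root position returns to $1$ after nine rerootings, which have the same effect as one, and successive rerootings of $10110010$ reach $11001010$ before $11010010$. Thus, the portions of these cycles outside $W$ join $135$ to $1246$, join $134$ to $1236$, join $123$ to $1234$, and join
\[
\begin{array}{ll}
125\text{ to }1235\ \text{ and }\ 124\text{ to }1245&\text{if }m=5,\\
125\text{ to }1245\ \text{ and }\ 124\text{ to }1235&\text{if }m\geq6.
\end{array}
\]

\medskip
\noindent{\bf Step 1: Rerouting inside $W$.} Consider the paths
\begin{align*}
P={}&1246,146,1467,167,1567,567,2567,267,2367,236,\\
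&2346,346,1346,136,1367,367,3567,356,1356,135;\\
Q={}&2456,246,2467,467,3467,347,3457,345,3456,456,4567,457,1457,147,\\
&1347,137,1237,237,2347,247,2457,257,2357,357,1357,157,1257,125.
\end{align*}
Replace the five paths of $F$ in $W$ by $P$ and four further paths. If $m=5$, these are
\begin{gather*}
(1245,245,Q),\qquad(1235,123),\qquad(1236,126,1267,127,1247,124),\\
(1234,234,2345,235,2356,256,1256,156,1456,145,1345,134).
\end{gather*}
If $m\geq6$, they are
\begin{gather*}
(1235,235,2356,256,Q),\qquad(1245,245,2345,234,1234),\qquad(123,1236),\\
(134,1345,145,1456,156,1256,126,1267,127,1247,124).
\end{gather*}
In both cases, each vertex of $W$ appears exactly once, and the ten ends are the same as before. Hence, we obtain a new $2$-factor. The path $P$ and the outside portion of the star's cycle form a cycle $C_P$. The other four paths lie on a single cycle, which visits their ends in the order
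\[
\begin{array}{ll}
1245,125,1235,123,1234,134,1236,124&\text{if }m=5,\\
1235,125,1245,1234,123,1236,134,124&\text{if }m\geq6.
\end{array}
\]

\medskip
\noindent{\bf Step 2: Merging in $M$.} We next merge all cycles other than $C_P$ into one cycle $C_Q$. If $m=5$, there are only three shapes, and this has already happened. Otherwise, Lemma~\ref{lem:slides} provides slides that form a spanning tree on these cycles. Each cycle of $F$ is invariant under shifts, so we may place each of these slides at any position
\[s\in\{8,12,16,\ldots\}\quad\text{with}\quad s+3\leq N.\]
Whichever positions we choose, Lemma~\ref{lem:slides} shows that the slides are disjoint from each other and from $W$. Performing them produces $C_Q$.

Now suppose $m$ is large and $\mathcal P$ is given. The shapes that meet $W$ have at least $m-3$ vertices of degree $1$, so $\mathcal P$ avoids $W$. A shape with at most $20$ such vertices has at most $20$ rotational symmetries, so at least $(m-1)/10$ rerootings are needed to repeat one of its Dyck words. A path in $\mathcal P$ therefore contains only $O(1)$ shifts of any given vertex. For each slide, only $O(1)$ choices of $s$ make it meet $\mathcal P$, and we avoid those choices. Then $C_Q$ contains every path in $\mathcal P$.

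\medskip
\noindent{\bf Step 3: Merging in $\tM$.} The lifts of $C_P$ and $C_Q$ form a $2$-factor of $\tM$. Let
\[h=(\mathtt A,\mathtt B,\mathtt C,\mathtt D,e_1,\ldots,e_{m-4})\]
be an ordering of the multiset of pebble colors, and put $e_1,\ldots,e_{m-4}$ on positions $8,10,\ldots,N-1$. Let $P_h$ be the lift of $P$ whose vertices over the $4$-sets are
\begin{gather*}
\mathtt{AB0C0D0},\ \mathtt{A00C0DB},\ \mathtt{A000CDB},\ \mathtt{0A00CDB},\ \mathtt{0AC00DB},\\
\mathtt{0ACB0D0},\ \mathtt{A0CB0D0},\ \mathtt{A0C00DB},\ \mathtt{00C0ADB},\ \mathtt{B0C0AD0}.
\end{gather*}
Let $Q_h$ be the lift of $Q$ whose vertices over the $4$-sets are
\begin{gather*}
\mathtt{0A0CBD0},\ \mathtt{0A0C0DB},\ \mathtt{00AC0DB},\ \mathtt{00ACD0B},\ \mathtt{00ACDB0},\ \mathtt{000CDBA},\ \mathtt{B00CD0A},\\
\mathtt{B0DC00A},\ \mathtt{BCD000A},\ \mathtt{0CDB00A},\ \mathtt{0C0BD0A},\ \mathtt{0CB0D0A},\ \mathtt{C0B0D0A},\ \mathtt{CB00D0A}.
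\end{gather*}
Write $h^*$ for the result of exchanging the second and third entries of $h$. Exchanging the first two letters in these words reveals two kinds of switches.
\begin{enumerate}[(i)]
\item The part of $P_h$ from $1467$ to $367$ forms a switch with the edge of $Q_h$ from $2467$ to $467$. The fixed ends lie over $367$ and $467$.
\item If $h^*\neq h$, then the parts of $Q_h$ and $Q_{h^*}$ from $457$ to $1257$ form a switch. The fixed ends lie over $457$.
\end{enumerate}
All of these switches are pairwise vertex-disjoint. Go through them one at a time, and apply a switch whenever its two paths currently lie on different cycles. In the resulting $2$-factor, the vertices of $P_h$, $Q_h$, $Q_{h^*}$, and $P_{h^*}$ lie on a common cycle for every $h$.

It remains to follow a lift of $C_P$ outside $W$. At the end of $P_h$, the root position is $7$. The labeled star has $\mathtt D$ at its root and has children $e_1,\ldots,e_{m-4},\mathtt B,\mathtt C,\mathtt A$, in this order. Four steps of $f$ add $2$ to the root position and move the first child to the end of the list. We return to $1246$ after $N-3=2(m-1)-2$ such moves, when the children are $\mathtt C,\mathtt A,e_1,\ldots,e_{m-4},\mathtt B$. Hence, $P_h$ is followed by $P_{h^+}$, where
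\[h^+=(\mathtt D,\mathtt C,\mathtt A,e_1,\ldots,e_{m-4},\mathtt B).\]
The map $h\mapsto h^+$ moves the entries along the $m$-cycle $1\to3\to2\to m\to m-1\to\cdots\to4\to1$. The map $h\mapsto h^*$ exchanges two consecutive places of this cycle. These two permutations generate the symmetric group, so the vertices of all the paths $P_h$ and $Q_h$ lie on one cycle. Every lifted cycle contained one of these paths, so this is a Hamilton cycle. The switches changed only edges over $W$, so all lifts of paths in $\mathcal P$ survive.
\end{proof}

\section{Steering an Endpoint}\label{sec:steering}

In this section, we prove Theorem~\ref{thm:laceable}. We assume throughout that $m$ is sufficiently large.

Let $Y=\langle x,1,s+1\rangle$ be a vertex of $M$ such that the root of $x$ has degree $1$. We can write $x=1\,1u0v\,0$, so $Y$ is the vertex $z_2$ of a unique slide at $s$. Let $T$ and $T'$ be the shapes of $z_2$ and $y_0$. Suppose they are distinct and have at most $20$ vertices of degree $1$; their cycles then have length of order $m^2$.

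We use a superscript to indicate the position of a shifted copy of this slide. By \eqref{eq:tour}, the copies at $s+2$, $s+1$, $s$, and $s-1$ occur in this order along both cycles. The \dfn{base paths} of $Y$ are the paths that follow $f$ from $z_0^{s+2}$ to $z_6^{s-1}$ and from $y_0^{s+2}$ to $y_1^{s-1}$. Each has fewer than $13m$ vertices. A lift $\rho$ of $Y$ determines a coloring of the words in \eqref{eq:slide} with $z_2=\rho$. The \dfn{zone} of $\rho$ consists of the lifts of the base paths through $z_2$, $z_2'$, $y_0$, and $y_0'$. These are four paths, or two if $p$ and $q$ have the same color.

\begin{lemma}\label{lem:steer}
In this setting, let $\Pi$ be a Hamilton path of $\tM$ from $\sigma$ to $\tau$ that contains the zone of $\rho=z_2$. If $\tau$ is adjacent to $z_3$, then there is a Hamilton path from $\sigma$ to $\rho$ that contains every edge of $\Pi$ outside the zone.
\end{lemma}

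\begin{proof}
If $z_3$ precedes $z_2$ on $\Pi$, take the P\'osa rotation at $z_3$. Otherwise, first perform the lifts of all four slides inside the zone. By \eqref{eq:tour} and \eqref{eq:after}, the new paths move among the old ones according to the patterns
\[z\to y'\to z'\to y\to z\qquad\text{and}\qquad y\to z\to y'\to z'\to y,\]
together with the patterns obtained by exchanging $p$ and $q$. Each path in the zone is thus replaced by a path with the same ends, and the new paths together cover the same vertices as the old ones. We therefore still have a Hamilton path from $\sigma$ to $\tau$.

The third arrow of the first pattern is the slide at $s$, where the new path reads $z_0'z_5z_4z_3z_2z_1y_1$. So the path that used to traverse $z_2z_3$ has been replaced by one that traverses it in the opposite direction. Now take the P\'osa rotation at $z_3$.
\end{proof}

To apply Lemma~\ref{lem:steer} repeatedly, we need a long walk with disjoint zones. We will let a block of pebbles crawl around the leaves by moving pebbles from its rear to its front. A few pebbles will always lag behind, and their pattern will identify the time.

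Let $\pi$ be a permutation of $[L]$ with $|\pi(t)-t|\leq0.65m$ for all $t$. Start with pebbles on the integers $1,\ldots,m$. At step $t\in[L]$, move the pebble on $\pi(t)$ to $t+m$. After $t$ steps, the occupied set is
\[Y_t=\{t+1,\ldots,t+m\}\,\triangle\,E_t,\qquad\text{where}\quad E_t=\pi([t])\,\triangle\,[t].\]
Note that $E_0=E_L=\emptyset$.

\begin{lemma}\label{lem:schedule}
Let $6m^2\leq L\leq7m^2$. We can choose $\pi$ so that the pebbles finish in any prescribed order and so that the following hold for $0<t<L$.
\begin{enumerate}[(i)]
\item The set $E_t$ has at most $12$ elements, all within $0.65m$ of $t$.
\item There are $e,e'\in E_t$ with $e\leq t<e'$ and $10<e'-e\leq m/10$.
\item The translated sets $E_t-t$ are pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $[L]$ into an even number $J=O(m)$ of consecutive intervals with lengths between $m/200$ and $m/100$. Put $x_1=1$ and $x_J=L$. For $1<i<J$, choose $x_i$ uniformly and independently from the $i$-th interval. Call these points \dfn{marks}, and call the pairs $(x_i,x_{i+9})$ with $i$ odd and $i\leq J-9$ \dfn{arcs}. We claim that, with probability $1-O(1/m)$, the first and last arcs have different lengths and
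\begin{equation}\label{eq:generic}
\text{no nonzero translation sends four marks in an interval of length $m$ to four marks.}
\end{equation}
The first assertion is immediate. For the second, it suffices to consider translations by $d>0$. There are $O(m^2)$ choices for the indices of the four marks and their images, and then $O(m)$ choices for $d$. Reveal the marks from left to right. Each image must take a value determined by an earlier mark, so each choice succeeds with probability $O(m^{-4})$. The only exception occurs when $x_J$ is an image. In that case, the probability is $O(m^{-3})$, but there are only $O(m)$ choices of indices. This proves the claim, and we fix marks with both properties.

Let $\pi_0$ exchange the two ends of every arc, and let $E_t^0=\pi_0([t])\,\triangle\,[t]$. This set consists of the ends of the arcs $(e,e')$ with $e\leq t<e'$. Each arc has length between $m/25$ and $m/10$. For $0<t<L$, between one and five arcs contribute to $E_t^0$, and at least four do when $m\leq t\leq L-m$. If only one contributes, it is the first or the last arc.

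Call the trajectory of a pebble under $\pi_0$ a \dfn{track}. Consecutive moves on a track are at most $1.1m$ steps apart. Hence, for each $i\in[m-1]$ and any two tracks, the interval $[5im,5im+3m]$ contains steps $t_1<t_2$, one on each track, with $t_2-t_1\leq0.55m$. Exchanging the values $\pi_0(t_1)$ and $\pi_0(t_2)$ makes the pebbles on these two tracks trade tracks. Every permutation of the tracks is a product of at most $m-1$ transpositions. We can therefore achieve the prescribed final order with at most one exchange for each $i$. Let $\pi$ be the resulting permutation; it moves no point by more than $0.65m$.

Say that $t$ is \emph{affected} if $t_1\leq t<t_2$ for one of these exchanges. Then $E_t\,\triangle\,E_t^0=\{\pi_0(t_1),\pi_0(t_2)\}$, and at least four arcs contribute to $E_t^0$. For all other $t$, we have $E_t=E_t^0$. This gives (i) and (ii).

Finally, suppose $E_t-t=E_{t'}-t'$ with $t\neq t'$. If $t$ is affected, then at least six marks of $E_t^0$ belong to $E_t$. At most two elements of $E_{t'}$ are not marks, so \eqref{eq:generic} is violated. The same applies if $t'$ is affected. If neither is affected, then \eqref{eq:generic} forces each of $E_t$ and $E_{t'}$ to consist of a single arc. These must be the first and last arcs, which have different lengths. This contradiction proves (iii).
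\end{proof}

Fix $\pi$ as in Lemma~\ref{lem:schedule}, and identify each integer $i$ with the leaf $-i\in\mathbb Z/N\mathbb Z$. By (i), the elements of $Y_{t-1}\cup Y_t$ give distinct leaves. Putting $X_t=Y_t\setminus\{t+m\}$, we obtain a walk
\begin{equation}\label{eq:walk}
X_0,\ Y_0,\ X_1,\ Y_1,\ \ldots,\ X_L,\ Y_L
\end{equation}
in $M$. Read from the leaf $t+m$, the word $w_t$ of $Y_t$ is $1^m0^{m-1}$ with the letters corresponding to $E_t$ flipped. There are at most $12$ flips, and all are at least $0.35m-2$ letters away from both ends. Thus,
\[w_t=1\,1^\ell w\,0^\ell,\qquad\text{where $\ell=\lceil0.34m\rceil$ and $w$ is a Dyck word.}\]
In particular, the first letter of $w_t$ is at the root position, the root has degree $1$, and $X_t=f(Y_t)$. Let $T_t$ and $T_t'$ be the two shapes in the slide that has $Y_t$ as its vertex $z_2$. Each has at most $15$ vertices of degree $1$. The shape $T_0=T_L$ is the path.

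\begin{lemma}\label{lem:shapes}
The shapes $T_1,T_1',\ldots,T_L,T_L'$ are pairwise distinct.
\end{lemma}

\begin{proof}
Put $r=\lceil m/3\rceil$. In a tree, consider a path with $r$ edges whose interior vertices have degree $2$. Call it a \emph{tail} if it ends at a vertex of degree $1$. Call it a \emph{fork} if it ends at a vertex with exactly two further neighbors, both of degree $1$. The root of $T_t$ is the end of a tail. The slide turns this tail into a fork and leaves the rest of the tree unchanged.

Suppose $0<t<L$. Any other tail or fork in $T_t$ or $T_t'$ would give a factor $1^r0^r$ or $1^r01\,0^r$ of $w_t$. Since at most $12$ letters were flipped, this factor would contain all letters within $m/4$ of the middle of $w_t$. By Lemma~\ref{lem:schedule}(ii), these letters include a $0$ that is followed, more than $10$ letters later, by a $1$. This is impossible.

Consequently, the numbers of tails and forks are $(1,0)$ for $T_t$ and $(0,1)$ for $T_t'$. They are $(2,0)$ for $T_L$ and $(1,1)$ for $T_L'$. For $0<t<L$, the unique fork of $T_t'$ lets us recover $T_t$, and the unique tail of $T_t$ lets us recover its root. This determines $w_t$, hence $E_t-t$, and hence $t$ by Lemma~\ref{lem:schedule}(iii).
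\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laceable}]
Let $\sigma$ and $\sigma'$ be vertices with $m-1$ and $m$ pebbles on the leaves, respectively. Suppose exactly $m-1-j$ leaves are occupied in both, where $0\leq j\leq m-1$. After permuting the leaves, we may assume that their occupied sets are $[m-1]$ and $\{j+1,\ldots,j+m\}$, with integers identified with leaves as above. Choose $L\in[6m^2,7m^2]$ with $L\equiv j\pmod N$. Then $\sigma$ lies over $X_0$, and $\sigma'$ lies over $Y_L$. By Lemma~\ref{lem:schedule}, we can choose $\pi$ so that the lift
\[\xi_0,\ \rho_0,\ \xi_1,\ \rho_1,\ \ldots,\ \xi_L,\ \rho_L\]
of \eqref{eq:walk} with $\xi_0=\sigma$ ends at $\rho_L=\sigma'$.

Let $\mathcal P$ consist of the edge $X_0Y_0$ and the base paths of $Y_1,\ldots,Y_L$. By Lemma~\ref{lem:shapes} and Proposition~\ref{prop:cycle}, some Hamilton cycle contains all of their lifts. Deleting the edge $\xi_0\rho_0$ leaves a Hamilton path from $\sigma$ to $\rho_0$. The zones of $\rho_1,\ldots,\rho_L$ are pairwise disjoint, and only the last one could contain the deleted edge. Since $\rho_{t-1}$ is adjacent to $\xi_t$, we can apply Lemma~\ref{lem:steer} for $t=1,\ldots,L-1$ in turn. This yields a Hamilton path $\Pi$ from $\sigma$ to $\rho_{L-1}$ that contains the zone of $\rho_L$, except possibly for the edge $\xi_0\rho_0$. For the final step, we distinguish two cases.

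\medskip
\noindent{\bf Case 1.} Suppose $j\leq m-2$. If $\xi_L=\sigma$, then $j=0$ and $\sigma'=\rho_0$, so we were already done. Otherwise, the two neighbors of $\xi_L$ on $\Pi$ are its neighbors in the lift of $F$. They are obtained by putting the pebble in hand on $j+m$ or on $j+m+1$. The first of them is $\sigma'$, and the P\'osa rotation at $\xi_L$ ends at one of the two. Both leaves are vacant in $\sigma$. Exchanging these leaves if necessary, we obtain a Hamilton path from $\sigma$ to $\sigma'$.

\medskip
\noindent{\bf Case 2.} Suppose $j=m-1$. If $k=2$, we use Theorem~\ref{thm:known}. Otherwise, $Y_L$ has at least $m$ lifts. Its leaves are exactly those that are vacant in $\sigma$, so the automorphisms fixing $\sigma$ act transitively on these lifts. We may therefore take $\sigma'$ to be any of them before choosing $\pi$. The edge $\xi_0\rho_0$ belongs to the zones of at most two lifts of $Y_L$, and we take $\sigma'$ to be a different one. Then $\Pi$ contains the entire zone of $\sigma'$, and one more application of Lemma~\ref{lem:steer} completes the proof.
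\end{proof}

\section{Freezing Leaves}\label{sec:freezing}

We now prove Theorem~\ref{thm:connected}, returning to the symbols $1,\ldots,k$. Freezing a leaf can produce a graph with $\Delta=0$ that is too small for Theorem~\ref{thm:laceable}. We will only cross such graphs between adjacent vertices, and the next lemma is enough for that.

\begin{lemma}\label{lem:tight}
Suppose $\Delta(\ba)=0$ and $a_1\geq4$. Every edge of $G(\ba)$ whose type contains $1$ lies on a Hamilton cycle, and the type of every edge of a Hamilton cycle contains $1$.
\end{lemma}

\begin{proof}
A Hamilton cycle exists by Proposition~\ref{prop:cycle} or Theorem~\ref{thm:known}. The vertices with center $1$ form an independent set containing half of the vertices, so they alternate with the others along any Hamilton cycle. The cycle thus uses exactly the types $\{1,y\}$ with $y\neq1$, and we can permute the leaves to make it pass through any given edge of such a type.
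\end{proof}

\begin{lemma}\label{lem:exceptional}
Let $\alpha\geq4$. Every edge of $G(\alpha,\alpha,1)$ lies on a Hamilton cycle. Moreover, let $\sigma$ be a vertex and $c$ a symbol. Unless $c$ and the center of $\sigma$ both equal $3$, there is a Hamilton path from $\sigma$ to a vertex with center $c$. If $c\neq3$, there are at least two such vertices.
\end{lemma}

\begin{proof}
Fix a leaf, and let $G_y$ be the subgraph in which it holds $y$. Lemma~\ref{lem:tight} applies to $G_2$ and $G_3$. It also applies to $G_1$, with $2$ in the role of $1$. Permuting the symbols $1,2,3$ among the center, the fixed leaf, and one other leaf gives a hexagon with one edge in each $G_y$. Each of these three edges lies on a Hamilton cycle of its subgraph. The symmetric difference of these cycles with the hexagon is a Hamilton cycle of $G(\alpha,\alpha,1)$ that uses all three types. This proves the first assertion. It also proves the others when $c$ is not the center of $\sigma$, because we can end at any neighbor of $\sigma$ with center $c$.

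By symmetry, it remains to treat the case in which $c$ and the center of $\sigma$ both equal $1$. Choose the fixed leaf so that $\sigma\in G_3$. By Theorem~\ref{thm:known}, we can traverse $G_3$ to a vertex with center $2$. Step into $G_2$, traverse it to an adjacent vertex with center $1$, and step into $G_1$. Finally, traverse $G_1$ to any of the $\alpha-1$ adjacent vertices with center $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
We use induction on $n$. By Theorem~\ref{thm:known}, we may assume $a_1\geq5$. Note that $k\geq3$. Let $\sigma\neq\sigma'$ be the prescribed ends. They differ on at least one leaf.

\medskip
\noindent{\bf Step 1: The pieces.} We define a subgraph $H$, vertices $\tau,\tau'\in H$ that differ on a leaf $j$, and a set $R$ of symbols. If $\Delta(\ba)\geq2$, take $H=G(\ba)$, $\{\tau,\tau'\}=\{\sigma,\sigma'\}$, and $R=\emptyset$.

Suppose $\Delta(\ba)=1$. Then $a_2<a_1$ because $\ba$ is not of the form $(\alpha,\alpha,1)$. We will choose a leaf $i$, write $G_y$ for the subgraph in which $i$ holds $y$, and put $H=G_1$. Lemma~\ref{lem:tight} applies to each $G_y$ with $y\neq1$. The set $R$ will record which of these subgraphs remain to be visited.
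\begin{enumerate}[(a)]
\item If some leaf holds $1$ in both $\sigma$ and $\sigma'$, call it $i$. Take $\{\tau,\tau'\}=\{\sigma,\sigma'\}$ and $R=\{2,\ldots,k\}$.
\item Otherwise, let $i$ be one of the at least four leaves that hold $1$ in $\sigma'$, and put $\tau'=\sigma'$. Then $\sigma\in G_y$ for some $y\neq1$. If $\sigma$ has center $1$, first traverse $G_y$ to an adjacent vertex with some center $z\notin\{1,y\}$, and step into $G_z$. In either case, the center is now different from $1$. Traverse the current subgraph to an adjacent vertex with center $1$, and step to a vertex $\tau\in H$. Let $R$ consist of the symbols $y'\neq1$ for which $G_{y'}$ was not traversed. The center of $\tau$ is not in $R$. We changed at most two leaves besides $i$, so we can choose $j$ to hold $1$ in $\tau'$ but not in $\tau$.
\end{enumerate}

In all cases, $H$ is a star transposition graph with $\Delta\geq2$. Let the \dfn{piece} $H_y$ be the subgraph of $H$ in which $j$ holds $y$. Each piece has $\Delta>0$ and a repeated symbol. By induction, all pieces are Hamilton-connected unless $H$ is $G(\alpha,\alpha,2)$ or $G(\alpha,\alpha,1,1)$. In these two cases, $H_1$ and $H_2$ are still Hamilton-connected. The other pieces are copies of $G(\alpha,\alpha,1)$ with $\alpha\geq4$, and we call them \dfn{exceptional}.

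Say $\tau\in H_c$ and $\tau'\in H_{c'}$, where we may assume $c>c'$. We must find a path from $\tau$ to $\tau'$ whose vertex set consists of $H$ and all $G_y$ with $y\in R$.

\medskip
\noindent{\bf Step 2: The links.} A \dfn{plain link} between $H_z$ and $H_y$ is an edge that exchanges the center with $j$. It meets $H_z$ at center $y$ and meets $H_y$ at center $z$.

For distinct $y,z\in R$, there are also links that \dfn{carry} the pair $\{y,z\}$. Start in $H_z$ with center $y$, and step into $G_y$. Traverse $G_y$ to the adjacent vertex obtained by exchanging the center with $j$, and step into $G_z$. Traverse $G_z$ to the adjacent vertex obtained by exchanging the center with a leaf $l$ that holds $1$, and step back into $H$. We arrive with center $z$. If $l=j$, we arrive in $H_y$. For each of the several other choices of $l$, we arrive at a different vertex of $H_1$.

Each kind of link can be started in either of its two pieces from any vertex with the appropriate center.

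\medskip
\noindent{\bf Step 3: The order.} We list the symbols, beginning with $c$ and ending with $c'$. Consecutive pieces will be joined by plain links unless we assign a pair to them. To \emph{pair off} an even number of consecutive symbols is to split them into adjacent pairs $y,z$ and let the link between $H_y$ and $H_z$ carry $\{y,z\}$.

If $\Delta(\ba)\geq2$, use any order. When $\ba=(\alpha,\alpha,1,1)$, choose it so that $3$ and $4$ are not adjacent unless both are interior. If $\Delta(\ba)=1$, there are three cases. Note that $c'\neq1$ can only happen in (a).

\smallskip
\noindent{\bf Case 1.} Suppose $|R|$ is even and $c'=1$. List the elements of $R\setminus\{c\}$ immediately after $c$, and pair off $R$.

\smallskip
\noindent{\bf Case 2.} Suppose $|R|$ is even and $c'\neq1$. Put $1$ second, and let the first link carry $\{c,c'\}$. Pair off the symbols strictly between $1$ and $c'$.

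\smallskip
\noindent{\bf Case 3.} Suppose $|R|$ is odd. Choose $q\in R$, taking $q=c$ if possible. Let $x$ be the largest symbol outside $\{1,c,c',q\}$. If there is none, then $k=3$, and we take $x=q$. We omit $x$ from the list and postpone both $H_x$ and $G_q$. If $c'=1$, list $R\setminus\{q,x\}$ immediately before $1$. If $c'\neq1$, put $1$ second, so that $R\setminus\{q,x\}$ follows it. When $x\in R\setminus\{q\}$, let $z$ be the element of $R\setminus\{q,x\}$ next to $1$, and let the link between $H_z$ and $H_1$ carry $\{x,z\}$. Pair off the remaining elements of $R\setminus\{q\}$.

\smallskip
In every case, the two links at an interior piece meet it at different centers. We claim that Lemma~\ref{lem:exceptional} also lets us cross an exceptional end piece, starting from $\tau$ or $\tau'$. No link meets $H_z$ at center $z$, so the excluded case of that lemma can arise only if $H=G(\alpha,\alpha,1,1)$. It would require an end piece $H_z$ in which both the starting vertex and the link have center $\bar z$, where $\{z,\bar z\}=\{3,4\}$.

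If $\Delta(\ba)\geq2$, our choice of order prevents this. In (a), a list with an exceptional end is $(c,2,1)$, $(c,1,2)$, or $(4,1,3)$, and its links meet the exceptional ends at center $1$ or $2$. In (b), the end piece must be $H_c$. If $\tau$ has center $\bar c$, then $\bar c\notin R$, so the list is $(c,2,\bar c,1)$ or $(c,2,1)$, and the first link meets $H_c$ at center $2$. This proves the claim.

\medskip
\noindent{\bf Step 4: The path.} At least one of $H_1$ and $H_2$ is in the list; call it $K$. Starting from each of $\tau$ and $\tau'$, work toward $K$. Traverse each piece on the way to a vertex with the center required by the next link, and then follow that link. This is possible by Hamilton-connectedness or Lemma~\ref{lem:exceptional}.

We can arrange that the two vertices at which we reach $K$ are distinct. If $K$ is interior, they have different centers. If $K$ is an end piece, it suffices to have two choices for the arrival vertex of its only link. This is clear when the preceding piece is Hamilton-connected. When that piece is exceptional, either the link allows us to vary the leaf $l$, or it leaves the piece with center $1$ or $2$, in which case Lemma~\ref{lem:exceptional} provides two choices. Now join the two vertices by a Hamilton path of $K$.

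It remains to insert $H_x$ and $G_q$ in Case 3. Choose a symbol $r\notin\{1,q\}$, with $r\neq x$ if $k\geq4$. Either $q,r,x$ are distinct, or $k=3$ and every symbol occurs at least twice. Hence, $G_r$ has vertices with center $q$ in which $j$ holds $x$. There are more than two of them, so one is interior to our traversal of $G_r$. By Lemma~\ref{lem:tight}, an edge of the traversal at this vertex exchanges $q$ with a copy of $1$ on some leaf $l$. We have $l\neq j$ because $x\neq1$.

Permuting $q,1,r$ among the center, $l$, and $i$ gives a hexagon through this edge. It has an edge of type $\{1,r\}$ in $G_q$ and an edge of type $\{q,r\}$ in $H_x$. The former lies on a Hamilton cycle of $G_q$ by Lemma~\ref{lem:tight}. The latter lies on a Hamilton cycle of $H_x$ by Hamilton-connectedness or Lemma~\ref{lem:exceptional}. Taking the symmetric difference of our path with the hexagon and these two cycles inserts $G_q$ and $H_x$. Together with the initial segment from (b), if there is one, this gives a Hamilton path between $\sigma$ and $\sigma'$.
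\end{proof}

\end{document}
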